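\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Injectivity of toric patches up to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension and codimension, which control points make a toric B\'ezier patch injective on its entire domain for all positive weights. When the patch and its ambient space have the same dimension, this happens exactly when the control points are compatible with the exponents and the control points of each $k$-dimensional face span at least $k$ dimensions. This completes the generalization of Birch's Theorem due to Craciun, Garc\'ia-Puente, and Sottile, and solves a problem of Sottile and Zhu. We also find sharp distortion bounds that are independent of the weights, the exact rate of a toric degeneration, and the optimal distance at which a triangulation is forced to be regular.
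\end{abstract}
\maketitle

\section*{Introduction}

A B\'ezier curve, surface, or solid is specified by control points and weights. A designer usually places the control points first and adjusts the weights afterwards, so it is useful to know which properties of a patch survive every change of weights. Injectivity is among the most important. It is needed on the boundary of a patch as well as in the interior, since the boundary is where neighboring patches are attached.

Craciun, Garc\'ia-Puente, and Sottile~\cite[Theorem 3.5]{CGS} studied $d$-dimensional toric patches in $\R^d$. They showed that injectivity for all weights is governed by \emph{compatibility}, which asks that exponents and control points orient simplices consistently. Their theorem is stated for the closed domain polytope, but Sottile and Zhu~\cite{SZ} observed that it holds only in the interior. Sottile and Zhu repaired it for $d=2$ by requiring distinct control points at the vertices, and posed the problem of finding the right hypothesis in all dimensions. Criteria were later given for 3-dimensional volumes~\cite{YJLZ,ZLHZ} and for rational B\'ezier curves and surfaces~\cite{ZZ15,ZZ14}, and we claim no priority in those cases. In arbitrary dimension, the characterizations that we know concern the interior. They are the sign conditions of M\"uller and Regensburger~\cite{MR} and their developments~\cite{MFR,MHR}.

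We solve the problem of Sottile and Zhu. In every dimension, the missing hypothesis is that the control points of each $k$-dimensional face span at least $k$ dimensions. This condition examines one face at a time, yet it also prevents distant faces from touching, and it implies that the patch extends to a homeomorphism of $\R^d$. The proof combines Rado's theorem on independent transversals with a topological argument. It also carries the injectivity theorem of Craciun and Feinberg~\cite{CF} from the open orthant to the closed one.

For a patch in a space of higher dimension, \cite[Theorem 3.7]{CGS} tests injectivity by looking for a compatible projection. We show that this test misses injective patches, and we replace it by a necessary and sufficient condition.

Our remaining results are metric. We find the largest factor by which a patch with linear precision can stretch distances as its weights vary, and for solids also the smallest. Patches are known to converge to regular control surfaces under toric degenerations~\cite{CGS,GSZ,PSV}, and we determine the exact rate. Lastly, we replace the constant $1/(2(d{+}1))$ in the converse~\cite[Theorem 4.8]{CGS} by the optimal one, $1/\sqrt{(d{+}1)(d{+}2)}$.

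Sect.~\ref{S:patch} fixes notation for toric patches. The injectivity theorems and the distortion bounds are in Sect.~\ref{S:inj}, and degenerations are treated in Sect.~\ref{S:deg}. The longer proofs are given in Appendices~\ref{A:A} and~\ref{A:B}.

\section{Toric Patches}\label{S:patch}

Write $\R_>$ and $\R_\geq$ for the positive and the non-negative real numbers. Norms are Euclidean. Products, exponentials, and inequalities of vectors are taken coordinatewise. Two vectors have the \emph{same signs} if they are positive, negative, and zero in the same coordinates.

Let $d\geq1$, and let $\cA\subset\R^d$ be a finite set of \emph{exponents} whose convex hull $\Delta$ has dimension $d$. The exponents need not be integral. Blending functions $\beta_\ba\colon\Delta\to\R_\geq$, control points $\cB=(\bb_\ba\mid\ba\in\cA)$ in $\R^n$, and weights $w\in\R^\cA_>$ define the patch
\[
 F_w(x)\ :=\ \frac{\sum_{\ba} w_\ba\beta_\ba(x)\,\bb_\ba}{\sum_{\ba} w_\ba\beta_\ba(x)}\ .
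\]
For $P\subset\cA$, let $\cB_P$ be the control points indexed by $P$.

\subsection{The Toric Variety of a Patch}
Define linear maps on $\R^\cA$ by $\pi_\cA(z):=\sum z_\ba\ba$ and $\pi_\cB(z):=\sum z_\ba\bb_\ba$. Let $A$ and $B$ be the matrices with columns $(1,\ba)$ and $(1,\bb_\ba)$, and let $A_I$ and $B_I$ be their submatrices on the columns $I\subset\cA$. The row space $L\subset\R^\cA$ of $A$ consists of the restrictions to $\cA$ of affine functions. Set
\[
 C_w\ :=\ \overline{\{we^\ell\mid \ell\in L\}}
 \qquad\mbox{and}\qquad
 X_{\cA,w}\ :=\ \{z\in C_w\mid {\textstyle\sum} z_\ba=1\}\,.
\]
As $L$ contains the constants, $C_w$ is the cone over the (irrational) toric variety $X_{\cA,w}$.

Following~\cite[Definition 2.7]{CGS}, a patch is \emph{toric} if its vector of blending functions, scaled to have sum 1, is a homeomorphism from $\Delta$ to $X_{\cA,(1,\dotsc,1)}$. B\'ezier simplices, tensor product patches, and Krasauskas's patches~\cite{Kr} are examples. All our patches are toric. Thus $F_w$ is a homeomorphism $\Delta\to X_{\cA,w}$ followed by $\pi_\cB$.

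Birch's Theorem states that $\pi_\cA\colon X_{\cA,w}\to\Delta$ is a homeomorphism (see~\cite[Sect.~2]{CGS}). Let $s_w$ be its inverse. Then
\[
 \Phi_w\ :=\ \pi_\cB\circ s_w\ \colon\ \Delta\longrightarrow\R^n
\]
is the parametrization of the patch with \emph{linear precision}. It differs from $F_w$ by a homeomorphism of $\Delta$.

\subsection{Faces and Signs}
A \emph{face} of $\cA$ is the zero set of some $h\in L$ with $h\geq0$. These are the sets of exponents on the faces of $\Delta$, including $\emptyset$ and $\cA$. The next two lemmas are standard.

\begin{lemma}\label{L:faces}
The points of $C_w$ are the vectors that equal $we^\ell$ on $\cF$ and vanish off $\cF$, for some face $\cF$ and some $\ell\in L$.
\end{lemma}

\begin{proof}
If $h\geq0$ defines $\cF$, such a vector is the limit of $we^{\ell-kh}$ as $k\to\infty$. Conversely, let $z=\lim we^{\ell_k}$ have support $S$, and let $\cF$ be the smallest face containing $S$. The sum of the columns of $A_S$ lies in the relative interior of the cone on the columns of $A_\cF$. Hence there are $c_\ba>0$ with $\sum_{\ba\in S}\ell_\ba=\sum_{\ba\in\cF}c_\ba\ell_\ba$ for all $\ell\in L$. For $\ell=\ell_k$ the left side is bounded and each term on the right is bounded above. So $\ell_k$ is bounded on $\cF$, and $S=\cF$. The limit of $\ell_k|_\cF$ lies in the closed subspace $L|_\cF$.
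\end{proof}

For $v\in\R^\cA$, let $v^+$ and $v^-$ be the sets where $v$ is positive and negative. Let $\Sigma$ be the set of $v$ such that some $\ell\in L$ is positive on $v^+$ and negative on $v^-$. The following compactness argument is due to Stewart~\cite{St}.

\begin{lemma}\label{L:Sigma}
The set $\Sigma$ is a closed cone containing $z-z'$ for all $w$ and all $z,z'\in C_w$. There is a constant $\chi$, depending only on $A$, such that $\|v\|\leq\chi\|Av\|$ for $v\in\Sigma$.
\end{lemma}

\begin{proof}
Elements of $L$ have finitely many sign patterns, and $\Sigma$ is the union of the closures of the corresponding orthants. The vector $we^\ell-we^{\ell'}$ has the same signs as $\ell-\ell'$, and taking limits gives the first statement. If $0\neq v\in\Sigma$, then $\ell\cdot v>0$ for some $\ell\in L$, so $Av\neq0$. Thus $\|Av\|$ has a positive minimum on the unit vectors of $\Sigma$.
\end{proof}

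\section{Injectivity of Closed Patches}\label{S:inj}

\subsection{Solids}
Suppose that $n=d$. As in~\cite{CGS}, $\cA$ and $\cB$ are \emph{compatible} if the products $\det A_I\det B_I$, for subsets $I$ of size $d{+}1$, are not all zero and no two have opposite signs.

\begin{definition}
A nonempty face $\cF$ is \emph{flattened} by $\cB$ if $\dim\conv\cB_\cF<\dim\conv\cF$.
\end{definition}

This is our main result. Its proof is in Appendix~\ref{A:A}.

\begin{theorem}\label{T:main}
For exponents $\cA$ and control points $\cB$ in $\R^d$, the following are equivalent.
\begin{enumerate}
\item $F_w$ is injective on $\Delta$ for every $w\in\R^\cA_>$.
\item $\cA$ and $\cB$ are compatible, and $F_w$ is injective on $\Delta$ for some $w\in\R^\cA_>$.
\item $\cA$ and $\cB$ are compatible, and no face is flattened.
\item Every $F_w$ extends to a homeomorphism of $\R^d$.
\end{enumerate}
\end{theorem}

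An edge whose endpoints have distinct control points is not flattened, so the case $d=2$ contains the theorem of Sottile and Zhu. Their hypothesis is insufficient when $d=3$.

\begin{example}
Take the six lattice points of a tetrahedron, with these control points.
\[
\begin{array}{c|cccccc}
 \ba&(0,0,0)&(1,0,0)&(2,0,0)&(3,0,0)&(0,1,0)&(0,0,1)\\\hline
 \bb_\ba&(0,0,2)&(1,0,0)&(0,1,0)&(0,0,3)&(0,0,0)&(0,0,1)
\end{array}
\]
A nonzero maximal minor of $A$ uses the last two columns, and one of $B$ uses the second and third. Exactly one product is nonzero, so $\cA$ and $\cB$ are compatible. All control points are distinct, but two triangular faces are flattened onto the third axis. The fiber of $\Phi_w$ over $(0,0,2)$ is even disconnected. It consists of the vertex $(0,0,0)$ and a segment in the opposite face.
\end{example}

\begin{example}
Faces of every dimension $1\leq k<d$ must be examined. Let $\cA$ be the vertices $(i,j)$ of the product of a $k$-simplex and a $(d{-}k)$-simplex, where $0\leq i\leq k$ and $0\leq j\leq d{-}k$. Let $\cF$ be the face $j=0$. Take $\bb_\ba=\ba$, except that one vertex of $\cF$ is moved to the barycenter of the other vertices of $\cF$. Then $\cF$ is the only flattened face.

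To see compatibility, recall that all $d$-simplices with vertices in $\cA$ have the same volume. So a hyperplane spanned by points of $\cA$ has an equation $\ell$ with values $0,\pm1$ on $\cA$. If $\ell(i,0)=1$ and $\ell(i',0)=-1$, then $\ell(i,j)-\ell(i',j)=2$ for all $j$. The zeroes of $\ell$ in $\cA$ then avoid the first indices $i$ and $i'$, and cannot span a hyperplane. Hence $\ell$ does not change sign on $\cF$, and the move reverses no orientation.
\end{example}

The proof of Theorem~\ref{T:main} also applies to the maps of Craciun and Feinberg~\cite{CF}, for which the boundary corresponds to the absence of some chemical species. The criterion on the open orthant is~\cite[Corollary 3.3]{CGS}, and a partial extension to boundary points is given in~\cite{MFR}. We use the convention $0^0=1$.

\begin{corollary}\label{C:orthant}
Let $\ba_1,\dotsc,\ba_N\in\R^r_\geq\setminus\{0\}$ and $\bb_1,\dotsc,\bb_N\in\R^r$. The map $x\mapsto\sum w_ix^{\ba_i}\bb_i$ is injective on $\R^r_\geq$ for all $w\in\R^N_>$ if and only if both of the following hold.
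\begin{enumerate}
\item No two products $\det(\ba_i\mid i\in I)\det(\bb_i\mid i\in I)$ with $\#I=r$ have opposite signs.
\item For each $S\subset\{1,\dotsc,r\}$, the vectors $\bb_i$ for which $\ba_i$ is supported in $S$ span a space of dimension at least $\#S$.
\end{enumerate}
\end{corollary}

\subsection{Curves, Surfaces, and Patches of Any Codimension}
Now let $n$ be arbitrary. A \emph{cut} of $\cA$ is a pair $(P,Q)$ of nonempty sets of the form
\[
 P=(\cF\setminus\cG)\cup\{\ba\in\cF\cap\cG\mid\ell_\ba>0\}\,,\qquad
 Q=(\cG\setminus\cF)\cup\{\ba\in\cF\cap\cG\mid\ell_\ba<0\}\,,
\]
where $\cF,\cG$ are faces and $\ell\in L$. The cuts with $\cF=\cG=\cA$ give the criterion of~\cite[Theorem 3.6]{MR} for the interior. We extend that sign argument to the boundary.

\begin{theorem}\label{T:cuts}
The patch $F_w\colon\Delta\to\R^n$ is injective for every $w\in\R^\cA_>$ if and only if $\conv\cB_P$ and $\conv\cB_Q$ have disjoint relative interiors for every cut $(P,Q)$.
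\end{theorem}

\begin{proof}
The relative interior of $\conv\cB_P$ consists of the convex combinations with positive coefficients. So the relative interiors meet exactly when $(P,Q)=(v^+,v^-)$ for some $v\in\ker B$.

If $F_w$ is not injective, then $v=z-z'\in\ker B$ for distinct $z,z'\in X_{\cA,w}$. The coordinates of $v$ sum to zero, so $v^+$ and $v^-$ are nonempty. They form a cut by Lemma~\ref{L:faces}.

Conversely, let $v$ have coordinate sum zero, and let $(v^+,v^-)$ be the cut given by $\cF,\cG,\ell$. Let $\zeta$ equal $e^\ell$ on $\cF$, let $\zeta'$ equal $1$ on $\cG$, and extend both by zero. Then $\zeta-\zeta'$ has the same signs as $v$, so $v=w\zeta-w\zeta'$ for some $w\in\R^\cA_>$. The points $w\zeta,w\zeta'\in C_w$ have the same positive coordinate sum. Dividing by it gives two points of $X_{\cA,w}$ whose difference is a positive multiple of $v$. If $Bv=0$, they have the same image under $\pi_\cB$.
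\end{proof}

For fixed $d$ the number of cuts is polynomial in $\#\cA$, and each is tested by a linear program. No cut can be dropped, apart from exchanging $P$ and $Q$, since there are control points whose only affine dependence has the signs of a given cut. In particular, excluding flattened faces no longer suffices when $n>d$. A plane cubic with $\bb_0=\bb_3$ and $\bb_0,\bb_1,\bb_2$ not collinear has no flattened face and is injective in the interior for all weights, yet its endpoints meet.

Let $\pi$ be a projective map from $\R^n$ to $\R^d$ that is defined on $\conv\cB$. Then $\pi\circ F_w$ is a patch with control points $\pi(\cB)$ and positive weights. If $\pi(\cB)$ satisfies Theorem~\ref{T:main}(3), every $F_w$ is therefore injective. This is the corrected form of the test in~\cite[Theorem 3.7]{CGS}. Its converse fails already for plane curves. (Wu~\cite{Wu} found a related obstruction for oriented matroids.)

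\begin{example}
Consider the B\'ezier quintic with control points
\[
 \bb_0,\dotsc,\bb_5\ =\ (-2,-1),\ (-2,1),\ (1,1),\ (-1,-1),\ (2,-1),\ (2,1)\,.
\]
The functions $2x+2y+5$, $2x+3$, and $2x-3y$ strictly separate the first one, two, and three points from the rest. As $\bb_{5-i}=-\bb_i$, every proper initial segment is strictly separated from its complement. By Theorem~\ref{T:cuts}, the curve is injective for all weights.

Suppose that a projection defined on $\conv\cB$ made $\cB$ compatible with $\{0,\dotsc,5\}$. Its center would have homogeneous coordinates $p=(t,x,y)\neq0$ with $\det(p,(1,\bb_i),(1,\bb_j))\geq0$ for all $i<j$. For $(i,j)=(0,1),(4,5),(2,3),(0,5)$, these determinants are
\[
 -4t-2x\,,\qquad 4t-2x\,,\qquad 2x-2y\,,\qquad -2x+4y\,.
\]
Their combination with coefficients $1,1,4,2$ is zero. So all four vanish, which forces $p=0$. Thus there is no compatible projection.
\end{example}

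\subsection{Distortion}
Injective patches may still come close to self-intersection as the weights vary. To measure this, let $m$ and $M$ be the infimum and supremum of
\begin{equation}\label{E:stretch}
 \frac{\|\Phi_w(x)-\Phi_w(y)\|}{\|x-y\|}
\end{equation}
over all weights $w$ and all distinct $x,y\in\Delta$. A \emph{simplex} is a set $I\subset\cA$ of $d{+}1$ affinely independent points. Let $T_I\colon\R^d\to\R^n$ be the linear part of the affine map sending $\ba$ to $\bb_\ba$ for $\ba\in I$. We prove the next theorem and its corollary in Appendix~\ref{A:B}.

\begin{theorem}\label{T:dist}
Let $I$ range over the simplices of $\cA$.
\begin{enumerate}
\item $M=\max_I\|T_I\|$.
\item If $n=d$ and $\cA$ and $\cB$ are compatible, then $m=\min_I\min_{\|x\|=1}\|T_Ix\|$.
\item For any $n$, we have $m>0$ if and only if, for all $P,Q\subset\cA$ with $\#P+\#Q\leq n+2$,
\begin{equation}\label{E:Radon}
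 \conv P\cap\conv Q=\emptyset\quad\Longrightarrow\quad\conv\cB_P\cap\conv\cB_Q=\emptyset\,.
\end{equation}
\end{enumerate}
\end{theorem}

For $n=d$, a condition of this kind appears in~\cite{MHR} in the study of perturbations. For general control points it is the same as injectivity.

\begin{corollary}\label{C:generic}
Suppose that any $n{+}1$ or fewer control points are affinely independent. Then $F_w$ is injective for all $w$ if and only if~\eqref{E:Radon} holds whenever $\#P+\#Q\leq n+2$.
\end{corollary}

A surface in $\R^3$ with general control points may thus be tested five points at a time.

\section{Control Polytopes and Rates of Degeneration}\label{S:deg}

Let $\lambda\in\R^\cA$. The \emph{cells} of the regular subdivision induced by $\lambda$ are the sets $\{\ba\mid\ell_\ba=\lambda_\ba\}$, where $\ell\in L$ and $\ell\geq\lambda$. Their convex hulls subdivide $\Delta$. For a maximal cell $\cC$, regard $X_{\cC,w}$ as a subset of $\R^\cA$ by extending by zero. Let $X_\infty$ be the union of these varieties. Their Birch parametrizations agree on common faces and give a homeomorphism $s_\infty\colon\Delta\to X_\infty$. The image $\pi_\cB(X_\infty)$ is the regular control surface of~\cite{GSZ}. For a triangulation, it is the regular control polytope of~\cite{CGS}.

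As $t\to\infty$, the varieties $X_{\cA,t^\lambda w}$ converge to $X_\infty$ in the Hausdorff distance $d_H$~\cite{GSZ,PSV}. To give the rate, suppose that $\lambda\notin L$ and set
\[
 \rho\ :=\ \min_S\ \min_{\ell\in L,\ \ell\geq\lambda}\ \max_{\ba\in S}\,(\ell_\ba-\lambda_\ba)\,,
\]
where $S$ ranges over the subsets of $\cA$ that lie in no cell. For each $S$ this is a linear program, so the minimum is attained and $\rho>0$.

\begin{theorem}\label{T:rate}
There are constants $c,c'>0$, depending only on $\cA$ and $w$, such that for $t>1$,
\begin{equation}\label{E:rate}
 c\,t^{-\rho}\ \leq\ d_H(X_{\cA,t^\lambda w},X_\infty)\ \leq\ \max_{x\in\Delta}\|s_{t^\lambda w}(x)-s_\infty(x)\|\ \leq\ c'\,t^{-\rho}\,.
\end{equation}
\end{theorem}

Hence the parametrized patches $\Phi_{t^\lambda w}$ converge uniformly at the rate $t^{-\rho}$ for any control points. The exponent is exact when the control points are affinely independent.

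For a triangulation $\cT$ of $\cA$, let $|\cT|\subset\R^\cA_\geq$ be the set of vectors of sum 1 that are supported on a simplex of $\cT$. The next theorem strengthens~\cite[Theorem 4.8]{CGS}. The constant is larger, and only one of the two conditions defining the Hausdorff distance is required.

\begin{theorem}\label{T:conv}
If every point of $X_{\cA,w}$ has distance less than $1/\sqrt{(d{+}1)(d{+}2)}$ from $|\cT|$, then $\cT$ is the regular subdivision induced by $\log w$. For every $d$, this fails with any larger constant, even for the Hausdorff distance.
\end{theorem}

Both theorems are proved in Appendix~\ref{A:B}.

\appendix
\section{Proofs of the Injectivity Criteria}\label{A:A}

To treat Theorem~\ref{T:main} and Corollary~\ref{C:orthant} together, let $A$ and $B$ be any matrices with $r$ rows and with columns indexed by a finite set $\cA$. Assume that $A$ has rank $r$ and that its columns lie in an open half-space. Define $L$, $C_w$, $\Sigma$, faces, and compatibility as before, using $r\times r$ minors. Lemmas~\ref{L:faces} and~\ref{L:Sigma} hold with the same proofs. The faces form the face lattice of a polytope, graded by $\rank A_\cF$. The condition that no face is flattened becomes
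\begin{equation}\label{E:Hall}
 \rank B_\cF\ \geq\ \rank A_\cF\qquad\mbox{for every face }\cF\,.
\end{equation}

We begin with the known criterion for the interior~\cite{CGS,MR}.

\begin{lemma}\label{L:sign}
The matrices $A$ and $B$ are compatible if and only if no nonzero vector of $\ker B$ has the same signs as an element of $L$. This does not need the half-space assumption.
\end{lemma}

\begin{proof}
The nonzero vectors with the signs of an element of $L$ are the vectors $DA^Tu$, where $u\neq0$ and $D$ is diagonal with positive entries $D_\ba$. By the Cauchy--Binet formula,
\[
 \det(BDA^T)\ =\ \sum_{\#I=r}\det A_I\det B_I\prod_{\ba\in I}D_\ba\,.
\]
If $A$ and $B$ are compatible, this never vanishes. Otherwise it vanishes identically, or it takes both signs because any nonzero term can be made dominant. In either case it vanishes for some $D$.
\end{proof}

We use Rado's theorem~\cite{Ra}: one can choose linearly independent vectors, one from each of the finite sets $V_1,\dotsc,V_r$, if and only if $\bigcup_{i\in J}V_i$ spans a space of dimension at least $\#J$ for every $J\subset\{1,\dotsc,r\}$.

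\begin{lemma}\label{L:Rado}
Suppose that~\eqref{E:Hall} holds. For every face $\cF$ there is a set $I$ such that $A_I$ and $B_I$ are invertible and $\#(I\cap\cF)=\rank A_\cF$.
\end{lemma}

\begin{proof}
Choose a maximal chain of faces $\emptyset=\cF_0\subsetneq\dotsb\subsetneq\cF_r=\cA$ containing $\cF$, and put $\cE_i:=\cF_i\setminus\cF_{i-1}$. We claim that for each $J\subset\{1,\dotsc,r\}$, the union $\bigcup_{i\in J}\cE_i$ contains a face of rank $\#J$.

We construct faces $\cG_i\subset\cF_i$, starting from $\cG_0=\emptyset$. If $i\notin J$, set $\cG_i:=\cG_{i-1}$. Let $i\in J$. The interval $[\cG_{i-1},\cF_i]$ is the face lattice of a polytope, so $\cF_i$ is the join of those of its faces that cover $\cG_{i-1}$. One of them is therefore not contained in $\cF_{i-1}$, and we take it as $\cG_i$. Now $\cG_i\cap\cF_{i-1}$ is a proper face of $\cG_i$ containing $\cG_{i-1}$, so it equals $\cG_{i-1}$. Hence $\cG_i\setminus\cG_{i-1}\subset\cE_i$. The face $\cG_r$ proves the claim.

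By the claim, \eqref{E:Hall}, and Rado's theorem, there is a set $I$ with one element in each $\cE_i$ such that $B_I$ is invertible. A column of $A$ indexed by $\cE_i$ is not in the span of those indexed by $\cF_{i-1}$, so $A_I$ is invertible too.
\end{proof}

This lets us extend Lemma~\ref{L:sign} to sign patterns that occur along a face.

\begin{lemma}\label{L:split}
Suppose that $A$ and $B$ are compatible and satisfy~\eqref{E:Hall}. Let $\cF$ be a face, and let $\ell,\ell'\in L$ with $\ell'=0$ on $\cF$. If $v\in\ker B$ has the signs of $\ell$ on $\cF$ and the signs of $\ell'$ off $\cF$, then $v=0$.
\end{lemma}

\begin{proof}
Take $I$ from Lemma~\ref{L:Rado}. Replacing $A$ by $A_I^{-1}A$ changes neither $L$ nor compatibility. Listing $\cF$ first, we then have $A=A(1)$, where
\[
 A(t)\ :=\ \begin{pmatrix}A_1&tA_2\\0&A_3\end{pmatrix}
\]
and $A_1$ has independent rows. For $t>0$, the matrix $A(t)$ arises from $A$ by scaling rows and columns by positive numbers, so its maximal minors have the same signs as those of $A$. In the limit, no two products $\det A(0)_J\det B_J$ have opposite signs. As $A(0)_I$ is the identity, $A(0)$ and $B$ are compatible. The vector equal to $\ell$ on $\cF$ and to $\ell'$ off $\cF$ lies in the row space of $A(0)$. Now apply Lemma~\ref{L:sign} to $A(0)$.
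\end{proof}

Lemma~\ref{L:split} is local in nature. To compare distant faces, we extend the patch to all of $\R^r$ as a limit of injective maps. The extension resembles the normal maps of optimization~\cite{Ro}, and Step~3 below is the argument of Gowda and Sznajder~\cite{GS} for limits of injective maps. Set
\[
 Y\ :=\ \{z+\ell\mid z\in C_w,\ \ell\in L,\ \ell\leq0,\ \mbox{and }z_\ba\ell_\ba=0\mbox{ for all }\ba\}\,.
\]
Here $z$ and $\ell$ are the positive and negative parts of $z+\ell$, so $Y$ is closed.

\begin{proposition}\label{P:ext}
For each $w$ there is a continuous map $g\colon\R^r\to Y$ with $Ag(y)=y$ for all $y$ and $g(Az)=z$ for all $z\in C_w$, which has the following property. If $A$ and $B$ are compatible and satisfy~\eqref{E:Hall}, then $\Psi:=Bg$ is injective. In that case $B$ is injective on $C_w$.
\end{proposition}

\begin{proof}
\emph{Step 1: Construction of $g$.} For $\epsilon>0$, let $Y_\epsilon:=\{we^\ell+\epsilon\ell\mid\ell\in L\}$. Given $y\in\R^r$, the function
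\[
 u\ \longmapsto\ \sum_\ba w_\ba e^{(A^Tu)_\ba}+\tfrac{\epsilon}{2}\|A^Tu\|^2-u\cdot y
\]
tends to infinity with $\|u\|$. Its gradient vanishes at a minimum, which gives a point $g_\epsilon(y)\in Y_\epsilon$ with $Ag_\epsilon(y)=y$. The difference of two points of $Y_\epsilon$ has the same signs as an element of $L$. By Lemma~\ref{L:Sigma}, $g_\epsilon(y)$ is unique and $g_\epsilon$ is $\chi$-Lipschitz. Also $g_\epsilon(Aw)=w$. By the Arzel\`a--Ascoli theorem, there is a sequence $\epsilon_k\to0$ along which $g_{\epsilon_k}$ converges, uniformly on compact sets, to a continuous map $g$ with $Ag(y)=y$.

Fix $y$ and write $g_{\epsilon_k}(y)=we^{\ell_k}+\epsilon_k\ell_k$. Each coordinate of $we^{\ell_k}$ is at most the larger of the corresponding coordinates of $w$ and $g_{\epsilon_k}(y)$, so $\ell_k$ is bounded above. Along a subsequence, $we^{\ell_k}\to z\in C_w$, and then $\epsilon_k\ell_k\to\ell\in L$ with $\ell\leq0$. If $z_\ba>0$, the $\ba$-coordinate of $\ell_k$ converges, so $\ell_\ba=0$. Thus $g(y)=z+\ell\in Y$.

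Suppose that $y=Az_0$ with $z_0\in C_w$. Then $z+\ell-z_0$ lies in $\ker A$ and is orthogonal to $\ell$. This gives $\|\ell\|^2=\ell\cdot z_0\leq0$. So $\ell=0$, and $z=z_0$ by Lemma~\ref{L:Sigma}.

\emph{Step 2: Each point is isolated in its fiber of $\Psi$.} Fix $y$, and take $y'$ so close to $y$ that each nonzero coordinate of $g(y)=z+\ell$ keeps its sign in $g(y')=z'+\ell'$. Let the faces $\cF$ and $\cF'$ be the supports of $z$ and $z'$. Then $\cF\subset\cF'$, and both $\ell$ and $\ell'$ vanish on $\cF'$.

Put $v:=g(y')-g(y)$. Off $\cF'$ it equals $\ell'-\ell$, and on $\cF'$ it equals $z'-z$. Write $z=we^f$ on $\cF$ and $z'=we^{f'}$ on $\cF'$ with $f,f'\in L$, and let $h\geq0$ in $L$ have zero set $\cF$. On $\cF'$, the vector $v$ has the signs of $f'-f+Kh$ for large $K$. If $\Psi(y')=\Psi(y)$, then Lemma~\ref{L:split} for the face $\cF'$ gives $v=0$. Hence $y'-y=Av=0$.

\emph{Step 3: $\Psi$ is injective.} Each $\Psi_k:=Bg_{\epsilon_k}$ is injective, by Lemma~\ref{L:sign}. Suppose that $\Psi(y)=\Psi(y')=q$ with $y\neq y'$. By Step~2, there are a closed ball $U$ centered at $y$ and a number $\delta>0$ such that $y'\notin U$ and $\|\Psi-q\|\geq2\delta$ on $\partial U$. Choose $k$ with $\|\Psi_k-\Psi\|<\delta$ on $U\cup\{y'\}$.

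The open ball $V$ of radius $\delta$ about $q$ contains $\Psi_k(y)$ and $\Psi_k(y')$, and misses $\Psi_k(\partial U)$. So $V\cap\Psi_k(U)$ is nonempty, is closed in $V$, and is open by invariance of domain. It therefore equals $V$. Then $\Psi_k(y')\in\Psi_k(U)$, which contradicts the injectivity of $\Psi_k$.

Finally, $Bz=\Psi(Az)$ on $C_w$, and $A$ is injective on $C_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Here $r=d+1$, and $A$ and $B$ are as in Sect.~\ref{S:patch}.

$(1)\Rightarrow(2)$. If $\cA$ and $\cB$ are not compatible, Lemma~\ref{L:sign} gives a nonzero $v\in\ker B$ with the signs of an element of $L$. The cut $(v^+,v^-)$ violates the condition of Theorem~\ref{T:cuts}.

$(2)\Rightarrow(3)$. If $\cF$ is a face and $x\in\conv\cF$, then $s_w(x)$ is supported in $\cF$. So $\Phi_w$ maps $\conv\cF$ into $\conv\cB_\cF$. By invariance of domain, a continuous injection cannot lower dimension.

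$(3)\Rightarrow(4)$. Take $\Psi$ from Proposition~\ref{P:ext}. As $C_w$ is a cone, $Y$ is a closed cone. A point $z+\ell\in Y$ has the signs of the constant 1 on the support of $z$, and equals $\ell$ elsewhere. Thus $Y\cap\ker B=\{0\}$, by Lemma~\ref{L:split}. By compactness there is a $c>0$ with
\[
 \|\Psi(y)\|\ \geq\ c\|g(y)\|\ \geq\ c\|y\|/\|A\|\,.
\]
So $\Psi$ is proper and has closed image. It is open by invariance of domain, and hence is a homeomorphism of $\R^{d+1}$. It preserves the first coordinate, because $A$ and $B$ have the same first row. As $\Psi(1,x)=Bs_w(x)=(1,\Phi_w(x))$ for $x\in\Delta$, its restriction to $\{1\}\times\R^d$ extends $\Phi_w$. The homeomorphism of $\Delta$ relating $F_w$ to $\Phi_w$ extends radially to $\R^d$, so $F_w$ extends as well.

$(4)\Rightarrow(1)$ is immediate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:orthant}]
Restricting the map to vectors supported in $S$ shows that (2) is necessary, by invariance of domain. So assume (2), and let $A$ and $B$ have columns $\ba_i$ and $\bb_i$. Taking $\#S=1$ shows that each coordinate axis contains some $\ba_i$. Thus the columns of $A$ generate the cone $\R^r_\geq$, condition (2) is~\eqref{E:Hall}, and $x\mapsto(w_ix^{\ba_i})_i$ is an injection of $\R^r_\geq$ into $C_w$.

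If (1) holds, then $A$ and $B$ are compatible by Lemma~\ref{L:Rado}, and Proposition~\ref{P:ext} gives injectivity. If (1) fails, Lemma~\ref{L:sign} gives a vector $v\in\ker B$ with the signs of $A^Tu$ for some $u\neq0$. Then $v=we^{A^Tu}-w$ for some positive $w$. For these weights, $e^u$ and $(1,\dotsc,1)$ have the same image.
\end{proof}

\section{Three Metric Theorems}\label{A:B}

We return to the notation of Sect.~\ref{S:patch}.

\begin{proof}[Proof of Theorem~\ref{T:dist}]
Let $\Sigma_0$ be the set of nonzero $v\in\Sigma$ with coordinate sum zero, and put $R(v):=\|\pi_\cB v\|/\|\pi_\cA v\|$. By Lemma~\ref{L:Sigma}, $R$ is continuous on $\Sigma_0$. It is constant on rays, so it attains its extreme values. The ratio~\eqref{E:stretch} equals $R(s_w(x)-s_w(y))$.

Let $\Sigma_1\subset\Sigma_0$ consist of the vectors with the signs of an element of $L$. By the proof of Theorem~\ref{T:cuts}, each value of $R$ on $\Sigma_1$ is a ratio~\eqref{E:stretch}. Given $v\in\Sigma_0$, choose $\ell\in L$ positive on $v^+$ and negative on $v^-$. Choose $v'$ supported in $v^+\cup v^-$ with the same coordinate sum as $\ell$. Then
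\begin{equation}\label{E:perturb}
 v+\epsilon(\ell-v')
\end{equation}
has the signs of $\ell$ for small $\epsilon>0$. So $\Sigma_1$ is dense in $\Sigma_0$, and $m$ and $M$ are the minimum and maximum of $R$ on $\Sigma_0$.

If $I$ is a simplex, every nonzero $v$ of sum zero supported in $I$ lies in $\Sigma_0$, and $\pi_\cB v=T_I\pi_\cA v$. Hence $M\geq\|T_I\|$ and $m\leq\min_{\|x\|=1}\|T_Ix\|$. This proves (2) if some $T_I$ is singular.

For the reverse inequalities we use a determinantal averaging formula familiar from least squares~\cite{BT}. Let $G=A$, or let $G=B$ in the situation of (2) with every $T_I$ invertible. Write $v\in\Sigma_1$ as $DA^Tu$, with $D$ positive diagonal. For each simplex $I$, let $v^I$ be the vector supported in $I$ with $Gv^I=Gv$, and put
\[
 p_I\ :=\ \frac{\det G_I\det A_I\prod_{\ba\in I}D_\ba}{\det(GDA^T)}\,.
\]
These numbers are positive and sum to 1. For $\xi\in\R^\cA$, the matrix $G':=G+(Gv)\xi^T$ satisfies
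\[
 \det(G'DA^T)=(1+\xi\cdot v)\det(GDA^T)\,,\qquad \det G'_I=(1+\xi\cdot v^I)\det G_I\,.
\]
The Cauchy--Binet formula gives $\xi\cdot v=\sum p_I\,\xi\cdot v^I$ for all $\xi$, so $v=\sum p_Iv^I$. For $G=A$ this yields $\pi_\cB v=\sum p_IT_I\pi_\cA v$, which proves (1). For $G=B$ it yields $\pi_\cA v=\sum p_IT_I^{-1}\pi_\cB v$, which proves (2).

For (3), note that $m=0$ exactly when $\Sigma\cap\ker B$ contains a nonzero vector. A violation of~\eqref{E:Radon} gives one, as disjoint polytopes are strictly separated by a hyperplane. Conversely, choose such a $v$ with minimal support. If the support had more than $n+2$ elements, it would carry a vector of $\ker B$ independent of $v$. Moving from $v$ in that direction or its opposite until a coordinate first vanishes would contradict minimality. So the support has at most $n+2$ elements, and $(v^+,v^-)$ violates~\eqref{E:Radon}.
\end{proof}

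\begin{proof}[Proof of Corollary~\ref{C:generic}]
If $m>0$, every $F_w$ is injective. If $m=0$, take $0\neq v\in\Sigma\cap\ker B$. By hypothesis, the columns of $B$ on the support of $v$ span $\R^{n+1}$. So we may choose $v'$ in~\eqref{E:perturb} with $Bv'=B\ell$. This gives a vector of $\Sigma_1\cap\ker B$, and some $F_w$ is not injective by Theorem~\ref{T:cuts}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rate}]
The middle inequality of~\eqref{E:rate} is clear. Scale $w$ to have sum 1 and put $c:=\min w_\ba$. The points of $X_{\cA,t^\lambda w}$ with full support are dense. They are the vectors
\begin{equation}\label{E:point}
 z\ =\ wt^{\lambda-\ell}/Z\,,\qquad\mbox{where }\ell\in L\mbox{ and }\min_\ba(\ell_\ba-\lambda_\ba)=0\,.
\end{equation}
The normalizing constant satisfies $c\leq Z\leq1$.

Take $S$ and $\ell$ attaining $\rho$. Then $\min(\ell-\lambda)=0$, since otherwise $\ell$ could be lowered. The point~\eqref{E:point} has $z_\ba\geq ct^{-\rho}$ for all $\ba\in S$, while every point of $X_\infty$ vanishes somewhere on $S$. This is the lower bound.

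For the upper bound, apply Lemma~\ref{L:Sigma} to a maximal cell $\cC$. It shows that differences of points of $X_{\cC,w}$, extended by zero, lie in $\Sigma$. So $s_\infty$ is $\chi$-Lipschitz on each $\conv\cC$, and hence on the convex set $\Delta$.

Let $z$ be any point~\eqref{E:point}. By the definition of $\rho$, the set $\{\ba\mid\ell_\ba-\lambda_\ba<\rho\}$ lies in a maximal cell $\cC$. Thus $\eta:=\sum_{\ba\notin\cC}z_\ba\leq t^{-\rho}/c$. Let $\bar z$ equal $z/(1-\eta)$ on $\cC$ and vanish elsewhere. Then $\|z-\bar z\|\leq2\eta$, and $\bar z\in X_{\cC,w}$ because $\lambda$ is affine on $\cC$. With $x:=\pi_\cA z$, we obtain
\[
 \|s_{t^\lambda w}(x)-s_\infty(x)\|\ \leq\ \|z-\bar z\|+\|s_\infty(\pi_\cA\bar z)-s_\infty(\pi_\cA z)\|\ \leq\ \frac{2(1+\chi\|A\|)}{c}\,t^{-\rho}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:conv}]
Suppose that $\cT$ is not the subdivision induced by $\log w$. The hulls of the maximal cells of that subdivision cover $\Delta$, so some maximal cell $\cC$ is not a simplex of $\cT$. Having at least $d{+}1$ elements, $\cC$ is contained in no simplex of $\cT$. Let $\ell\geq\log w$ define $\cC$, and let $z\in X_{\cA,w}$ be proportional to $we^{-\ell}$. The largest coordinate $\theta$ of $z$ is attained at every point of $\cC$.

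Let $x\in|\cT|$ be supported in the simplex $I$ of $\cT$, and put $\eta:=\sum_{\ba\notin I}z_\ba$. Some coordinate of $z$ outside $I$ equals $\theta$, and $\sum_{\ba\in I}(x_\ba-z_\ba)=\eta$. So $\|z-x\|^2\geq\theta^2+\eta^2/(d{+}1)$. By the Cauchy--Schwarz inequality,
\[
 1\ \leq\ (d{+}1)\theta+\eta\ \leq\ \sqrt{(d{+}1)^2+(d{+}1)}\ \sqrt{\theta^2+\frac{\eta^2}{d{+}1}}\,.
\]
Hence $z$ has distance at least $1/\sqrt{(d{+}1)(d{+}2)}$ from $|\cT|$.

For sharpness, let $\cA$ be the vertices of a $d$-simplex together with its barycenter ${\bf o}$, and let $\cT$ be the triangulation that omits ${\bf o}$. Give the vertices weight 1 and give ${\bf o}$ weight $\omega>1$. Then $\log w$ induces the triangulation that uses ${\bf o}$. On $X_{\cA,w}$, the coordinate $z_{\bf o}$ is $\omega$ times the geometric mean of the others, so $z_{\bf o}\leq\omega/(d{+}1{+}\omega)$. Distributing the mass $z_{\bf o}$ equally among the vertices preserves $\pi_\cA z$, and so defines a bijection $X_{\cA,w}\to|\cT|$. Therefore
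\[
 d_H(X_{\cA,w},|\cT|)\ \leq\ \frac{\omega}{d{+}1{+}\omega}\sqrt{\frac{d{+}2}{d{+}1}}\,,
\]
which tends to $1/\sqrt{(d{+}1)(d{+}2)}$ as $\omega\to1$.
\end{proof}

\end{document}
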